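\documentclass[10pt]{amsart}

\usepackage{amssymb, amsmath, amsthm, tikz}

\def\zz{{\bf Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A local proof of Van Cott's cabling inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Cott showed that the Ozsv\'{a}th--Szab\'{o} invariant $\tau$ and the
normalized Rasmussen invariant $s/2$ of the cable $K_{m,n}$ are linear in $n$
up to a monotone error whose total variation is at most $m-1$. We derive her
theorem from one planar move and two lines of arithmetic. The move does not
involve the companion $K$, so the argument also applies to any knot with $m$
coherently oriented parallel strands.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an oriented knot in $S^3$, fix $m>0$, and write
$\delta=\sigma_1\sigma_2\cdots\sigma_{m-1}$ in the braid group $B_m$. To draw
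the cable $K_{m,n}$, take $m$ parallel copies of a writhe zero diagram of $K$
and insert the braid $\delta^n$. We use this notation for every integer $n$.
The result is a knot when $n$ is relatively prime to $m$, and it is the torus
knot or link $T_{m,n}$ when $K$ is trivial.

Throughout, $\nu$ is a knot invariant with the following properties.
\begin{enumerate}
\item $\nu$ induces a homomorphism from the smooth concordance group to $\zz$.
\item $|\nu(J)|\leq g_4(J)$ for every knot $J$, where $g_4$ is the smooth
4-genus.
\item $\nu(T_{p,q})=\frac{(p-1)(q-1)}{2}$ for all relatively prime
$p,q\geq 1$.
\end{enumerate}
The main examples are $\tau$~\cite{os} and $s/2$~\cite{ra}. For $n$
relatively prime to $m$, put
$$h(n)=\nu(K_{m,n})-\frac{m-1}{2}\,n.$$
The aim of this note is a short proof of the following result.

\begin{theorem}[Van Cott {\cite[Theorem 2]{vc}}]\label{main}
If $n>r$ are both relatively prime to $m$, then
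$$-(m-1)\leq h(n)-h(r)\leq 0.$$
The function $h$ takes values in $\frac12\zz$, is nonincreasing, and is
bounded below.
\end{theorem}

Consequently $\nu(K_{m,n})-\nu(T_{m,n})$ is constant for large $n$. Neither
bound can be improved, since $h(1)-h(-1)=-(m-1)$ and $h(m+1)=h(1)$ when $K$ is
the unknot. Van Cott used the theorem to extend Hedden's estimates for
$\tau(K_{m,mr+1})$~\cite{he} to all cables, and Hom~\cite{hom} later
determined $\tau$ of cables exactly.

The proof in~\cite{vc} starts by rewriting $K_{m,n}\#-K_{m,r}$ as a sum of a
cable of $K$ and a cable of $-K$. It merges these by band moves into a cable
of $K\#-K$, and then cables a concordance from $K\#-K$ to the unknot in order
to reach a torus link. This link is compared with the nearest torus knot on
each side, and the two resulting estimates are intersected. Recently
Bhuvaraghamoorthy~\cite[Section 2]{bh}, in extending the theorem to cable
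links for $s$, obtained the upper bound directly by smoothing crossings. The
lower bound, which is the substantial half, is taken there from~\cite{vc}.

Our proof needs no cable of $-K$ or of $K\#-K$, no cabled concordance, and no
division into cases. It rests on one observation: a block $\delta^q$ can be
cut out of a diagram, as a summand $T_{m,q}$, using $m-1$ bands \emph{however
large $q$ is}. Taking $q=1$ gives the upper bound, and bringing in one large
$q$ gives the lower bound.

The move itself is not new. Cobordisms of this kind between the closure of a
product of braids and the closures of its factors appear in the work of
Baader~\cite{ba}, Brandenbursky~\cite{br}, and Feller--Hubbard~\cite{fh}, and
the bands that merge two cables in~\cite{vc} are similar. Closest to our
argument is that of Baker and Motegi~\cite[Section 2]{bm}, who split a torus
link off a twisted knot and apply the Rasmussen invariant of links. Their
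estimate concerns only $s$ and full twists, and for $m$ coherent strands it
has $m$ in place of the sharp constant $m-1$. Adding twists to make the torus
link a knot is an idea from~\cite{vc}. What we contribute is the remark that
this move, made inside a single cable and stopped at a connected sum, already
yields all of Theorem~\ref{main}.

Section~\ref{proof} gives the proof. In Section~\ref{further} we apply the
same argument to arbitrary knots and positive braids.

\section{Proof of Theorem~\ref{main}}\label{proof}

All band moves respect orientations, and the inverse of a band move is again
a band move. We use the standard fact that if two knots $J$ and $J'$ are
related by $b$ band moves, possibly passing through links, then
\begin{equation}\label{bands}
2\,|\nu(J)-\nu(J')|\leq b.
\end{equation}
Indeed, the trace of the moves is $J\times I$ with $b$ one-handles attached.
It is therefore a connected oriented cobordism of genus $b/2$, so
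$g_4(J\#-J')\leq b/2$, and properties (1) and (2) give~\eqref{bands}.

\begin{lemma}\label{cut}
Let $q\geq1$ be relatively prime to $m$. Suppose that a diagram of an oriented
link $L$ contains a box holding the braid $\delta^q$, with all strands
oriented upward. Let $L_0$ be the link obtained by replacing this braid with
the trivial one. Then $m-1$ band moves turn $L$ into $L_0\#T_{m,q}$, the sum
being taken along the rightmost strand.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85, line width=0.7pt, >=stealth]
\begin{scope}
\fill[gray!25] (0,.55)--(-.45,.55)--(-.45,-.55)--(0,-.55)--(0,-1.75)
  --(-1.55,-1.75)--(-1.55,1.75)--(0,1.75)--cycle;
\foreach \x in {0,.5,1} {\draw[->] (\x,-2.1)--(\x,2.2);}
\draw[fill=white] (-.2,-.35) rectangle (1.2,.35);
\node at (.5,0) {$\delta^q$};
\end{scope}
\node at (2.05,0) {$\longrightarrow$};
\begin{scope}[xshift=4.4cm]
\fill[gray!25] (.5,.85)--(-.75,.85)--(-.75,-.85)--(.5,-.85)--(.5,-1.45)
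  --(-1.25,-1.45)--(-1.25,1.45)--(.5,1.45)--cycle;
\draw[rounded corners=2pt] (-.45,-.55) rectangle (0,.55);
\draw[->,rounded corners=2pt] (0,-2.1)--(0,-1.75)--(-1.55,-1.75)
  --(-1.55,1.75)--(0,1.75)--(0,2.2);
\foreach \x in {.5,1} {\draw[->] (\x,-2.1)--(\x,2.2);}
\draw[fill=white] (-.2,-.35) rectangle (1.2,.35);
\node at (.5,0) {$\delta^q$};
\end{scope}
\node at (6.45,0) {$\longrightarrow$};
\begin{scope}[xshift=8.8cm]
\draw[rounded corners=2pt] (-.45,-.55) rectangle (0,.55);
\draw[rounded corners=2pt] (-.75,-.85) rectangle (.5,.85);
\draw[->,rounded corners=2pt] (0,-2.1)--(0,-1.75)--(-1.55,-1.75)
  --(-1.55,1.75)--(0,1.75)--(0,2.2);
\draw[->,rounded corners=2pt] (.5,-2.1)--(.5,-1.45)--(-1.25,-1.45)
  --(-1.25,1.45)--(.5,1.45)--(.5,2.2);
\draw[->] (1,-2.1)--(1,2.2);
\draw[dotted,rounded corners=6pt] (-1,-1.15) rectangle (1.45,1.15);
\draw[fill=white] (-.2,-.35) rectangle (1.2,.35);
\node at (.5,0) {$\delta^q$};
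\end{scope}
\end{tikzpicture}
\caption{Lemma~\ref{cut} for $m=3$. The bands are shaded, and the dotted
circle encloses the summand $T_{3,q}$.}\label{fig}
\end{figure}

\begin{proof}
Number the strands from left to right, both below and above the box. Attach a
flat band that leaves strand $1$ below the box, runs around the left of the
box, and rejoins strand $1$ above it (Figure~\ref{fig}). After the move, the
inner edge of the band leads from the first output of the box back to its
first input, and the outer edge carries strand $1$ past the box. The strip
between these edges is now empty and opens onto strand $2$ at both ends. We
can therefore repeat the move inside it for strand $2$, and so on through
strand $m-1$.

A circle running through the last strip and around the right of the box meets
the new diagram in just two points, both on strand $m$. Inside the circle is
$\delta^q$ with all but one strand closed up, which is an arc of knot type
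$T_{m,q}$. Replacing this arc by an unknotted one gives $L_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
As $T_{m,1}$ is trivial, the lemma with $q=1$ relates $K_{m,a+1}$ to $K_{m,a}$
by $m-1$ band moves, for every integer $a$. So $(m-1)(n-r)$ moves relate
$K_{m,n}$ to $K_{m,r}$, and~\eqref{bands} gives
$$2\nu(K_{m,n})-2\nu(K_{m,r})\leq (m-1)(n-r).$$
This says that $h(n)-h(r)\leq0$.

Now take any $q\geq n-r$ relatively prime to $m$. We pass from $K_{m,n}$ to
$K_{m,r+q}$ by $(m-1)(r+q-n)$ moves, and from there, by the lemma, to the knot
$K_{m,r}\#T_{m,q}$ by $m-1$ more. By~\eqref{bands} and properties (1) and (3),
$$2\nu(K_{m,r})+(m-1)(q-1)-2\nu(K_{m,n})\leq (m-1)(r+q-n+1).$$
The terms in $q$ cancel, and what remains is $h(r)-h(n)\leq m-1$.

The two inequalities show that $h$ is nonincreasing and that
$h(n)\geq h(1)-(m-1)$ for every $n$ in its domain. Its values lie in
$\frac12\zz$ because those of $\nu$ lie in $\zz$.
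\end{proof}

\section{Further analysis}\label{further}

The proof above took place near one box, so the rest of the diagram need not
be a cable. Let $J$ be any knot, and choose a place in a diagram of $J$ where
$m$ strands run parallel in the same direction. For $\beta\in B_m$, write
$J(\beta)$ for the result of inserting $\beta$ there.

\begin{theorem}\label{general}
Let $\beta$ be a product of $\ell$ positive generators $\sigma_i$, and suppose
that $J(\beta)$ is a knot. Then
$$-(m-1)\leq \nu(J(\beta))-\nu(J)-\frac{\ell}{2}\leq 0.$$
\end{theorem}

\begin{proof}
Inserting or deleting a generator is one band move, so~\eqref{bands} gives the
upper bound. For the lower bound, take a positive $q\geq\ell$ relatively prime
to $m$. Each copy of $\delta$ contains every generator, so $\beta$ can be
enlarged to $\delta^q$ by inserting $(m-1)q-\ell$ generators. (This device is
standard; see for example~\cite{fll}.) By Lemma~\ref{cut}, another $m-1$ moves
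turn $J(\delta^q)$ into $J\#T_{m,q}$. Hence
$$2\nu(J)+(m-1)(q-1)-2\nu(J(\beta))\leq (m-1)(q+1)-\ell,$$
and $q$ cancels as before.
\end{proof}

For example, let $J_k=J(\delta^{mk})$ be the knot obtained by adding $k$ full
twists, and set $g(k)=\nu(J_k)-\frac{m(m-1)}{2}k$. Applying
Theorem~\ref{general} to the knot $J_j$ and the braid $\delta^{m(k-j)}$ gives
$$-(m-1)\leq g(k)-g(j)\leq 0\qquad\text{for all } k>j.$$
When $J$ is a satellite whose pattern is a closed $m$-braid, this is
\cite[Theorem 9]{vc}, which is proved there by a second pass through the
construction with $K\#-K$. Here no hypothesis on $J$ is needed.

\begin{thebibliography}{99}

\bibitem{ba} {\bf S.~Baader}, {\sl Asymptotic Rasmussen invariant},
arXiv:math/0702335.

\bibitem{bm} {\bf K.~L.~Baker}, {\bf K.~Motegi}, {\sl Seifert vs slice genera
of knots in twist families and a characterization of braid axes},
arXiv:1705.10373.

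\bibitem{bh} {\bf A.~Bhuvaraghamoorthy}, {\sl On the concordance invariants of
cable links}, arXiv:2610.31654.

\bibitem{br} {\bf M.~Brandenbursky}, {\sl On quasi-morphisms from knot and
braid invariants}, arXiv:0907.2626.

\bibitem{fh} {\bf P.~Feller}, {\bf D.~Hubbard}, {\sl Braids with as many full
twists as strands realize the braid index}, arXiv:1708.04998.

\bibitem{fll} {\bf P.~Feller}, {\bf L.~Lewark}, {\bf A.~Lobb}, {\sl On the
values taken by slice torus invariants}, arXiv:2202.13818.

\bibitem{he} {\bf M.~Hedden}, {\sl On knot Floer homology and cabling II},
arXiv:0806.2172.

\bibitem{hom} {\bf J.~Hom}, {\sl Bordered Heegaard Floer homology and the
tau-invariant of cable knots}, J. Topol. {\bf 7} (2014), 287--326.

\bibitem{os} {\bf P.~Ozsv\'{a}th}, {\bf Z.~Szab\'{o}}, {\sl Knot Floer
homology and the four-ball genus}, Geom. Topol. {\bf 7} (2003), 615--639.

\bibitem{ra} {\bf J.~Rasmussen}, {\sl Khovanov homology and the slice genus},
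Invent. Math. {\bf 182} (2010), 419--447.

\bibitem{vc} {\bf C.~A.~Van Cott}, {\sl Ozsv\'{a}th--Szab\'{o} and Rasmussen
invariants of cable knots}, Algebr. Geom. Topol. {\bf 10} (2010), 825--836;
arXiv:0803.0500.

\end{thebibliography}

\end{document}
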